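\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tSU}{\widetilde{SU}}
\newcommand{\tU}{\widetilde{U}}

\begin{document}

\title{On a Dual Standard Model with Three Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I construct an $SU(7)$ gauge theory with one adjoint scalar whose stable
monopoles have the charges and multiplicities of three families of quarks
and leptons, two right-handed neutrinos and one Higgs doublet. No other
monopole is stable. The result holds for an open set of scalar masses, in
the point-monopole approximation on which the one-family $SU(5)$ model
rests. Within that approximation it is derived for all windings and all
spatial arrangements of the constituents. I close with the problems that
remain.
\end{abstract}

\maketitle

\section{Motivation}

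Skyrme showed that baryons can be described as solitons \cite{skyrme}. The
dual standard model of Vachaspati \cite{tv,hltv,talk} seeks such a
description for quarks and leptons. It starts from the finding of Gardner and
Harvey \cite{gh} that, for suitable scalar masses, the stable $SU(5)$
monopoles have windings $\pm1,\pm2,\pm3,\pm4,\pm6$. Their magnetic charges
and degeneracies match the electric charges and multiplicities of one family.

Nature has three families, and I know of two attempts to account for them.
Liu, Starkman and Vachaspati \cite{lsv} obtain them as clusters of smaller
monopoles tied together by three kinds of string. Their gauge group has to
contain a group such as $SU(5)^4/Z_5^3$, the example offered being $SU(625)$,
and no Higgs potential is given. The wish for a simpler scheme is expressed in
\cite{talk}. Pogosian, Steer and Vachaspati \cite{psv} later found three
$SU(5)$ solutions of unit winding, which become distinct when color is broken.
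They left open whether the rest of the spectrum is triplicated. Neither work
determines whether there are right-handed neutrinos or a Higgs doublet.

Here I show that it is enough to enlarge $SU(5)$ to $SU(7)$. The forces that
select one family in the smaller group then select three. They also fix the
number of right-handed neutrinos and Higgs doublets. The price is an extra
unbroken $SU(2)\times U(1)$, which acts as a family symmetry. As in the
$SU(5)$ model, the correspondence concerns internal charges and
multiplicities. It does not yet include spin or chirality.

\section{Construction of the Dual Model}

Let $\Phi$ be an adjoint of $\tSU(7)$, where tildes mark the groups of the
magnetic theory, and take
\[
L=-\tfrac12\Tr\,F_{\mu\nu}F^{\mu\nu}+\Tr\,D_\mu\Phi D^\mu\Phi-V(\Phi)
\]
with gauge coupling $g$ and $\alpha=g^2/4\pi$. We want the vacuum
\[
\Phi_0=\diag(\lambda_c,\lambda_c,\lambda_c\,|\,\lambda_f,\lambda_f\,|\,
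\lambda_w,\lambda_w),\qquad \lambda_c>\lambda_f>\lambda_w ,
\]
which gives
\[
\tSU(7)\rightarrow S[\tU(3)_c\times\tU(2)_f\times\tU(2)_w].
\]
The labels stand for color, family and weak. It is essential that the family
eigenvalue lies between the other two. The physical scalars are a color octet,
a family triplet and a weak triplet, with masses $\mu_c$, $\mu_f$ and $\mu_w$,
and two singlets. For now the singlets share a mass $\mu_0$. This is relaxed
at the end of Sec.~V.

The long range field of a monopole is ${\bf B}=Q\,\hat{\bf r}/2gr^2$, with $Q$
a traceless diagonal matrix of integers. There are two topological windings,
$p=(n,k)$, defined by writing the traces of the three blocks of $Q$ as
\[
n,\qquad k-n,\qquad -k .
\]
Of the two abelian charges, I identify as hypercharge the combination
\[
Y=-\frac n3+\frac k2 .
\]

As in \cite{hltv}, a monopole is called stable if it is the lightest state of
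its winding and is lighter than any set of infinitely separated fragments.
Metastable states are not counted. The result of this paper is the following.

\medskip
\noindent{\it In the point-monopole approximation of Sec.~IV, suppose that}
\begin{equation}
\mu_c>\tfrac52\mu_0,\qquad \mu_w>\mu_0,\qquad \mu_0<\mu_f<3\mu_0 .
\label{window}
\end{equation}
{\it Then the stable monopoles are those with $0\le n\le3$, $0\le k\le2$,
$(n,k)\ne(0,0)$, the one with $(n,k)=(3,3)$, and their antimonopoles. Their
charge matrices are those of Table~I, up to permutations within each block.}
\medskip

\begin{table}[h]
\caption{The stable $\tSU(7)$ monopoles. The degeneracy $d_m$ counts the
distinct permutations of $Q$ within its blocks. These are read as the weights
of a representation of the dual group, following \cite{gno}. The last column
names the field with the same color, weak isospin and hypercharge, and a bar
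denotes the antiparticle. The family column gives the number of copies.}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{|cl|ccc|cc|c|}
\hline
$(n,k)$ & \multicolumn{1}{c|}{$Q$} & color & weak & $Y$ & family & $d_m$ & \\
\hline
$(1,0)$&$(1,0,0\,|-1,0\,|\,0,0)$  &$3$     &$2-1=1$&$-1/3$&$2$&$6$ &$d_R$\\
$(0,1)$&$(0,0,0\,|\,1,0\,|-1,0)$  &$1$     &$2$&$+1/2$&$2$&$4$ &$\overline{(\nu,e)_L}$\\
\hline
$(2,0)$&$(1,1,0\,|-1,-1\,|\,0,0)$ &$\bar 3$&$1$&$-2/3$&$1$&$3$ &$\overline{u_R}$\\
$(1,1)$&$(1,0,0\,|\,0,0\,|-1,0)$  &$3$     &$2$&$+1/6$&$1$&$6$ &$(u,d)_L$\\
$(0,2)$&$(0,0,0\,|\,1,1\,|-1,-1)$ &$1$     &$1$&$+1$  &$1$&$1$ &$\overline{e_R}$\\
\hline
$(3,0)$&$(1,1,1\,|-2,-1\,|\,0,0)$ &$1$     &$1$&$-1$  &$2$&$2$ &$e_R$\\
$(2,1)$&$(1,1,0\,|-1,0\,|-1,0)$   &$\bar 3$&$2$&$-1/6$&$2$&$12$&$\overline{(u,d)_L}$\\
$(1,2)$&$(1,0,0\,|\,1,0\,|-1,-1)$ &$3$     &$1$&$+2/3$&$2$&$6$ &$u_R$\\
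\hline
$(3,1)$&$(1,1,1\,|-1,-1\,|-1,0)$  &$1$     &$2$&$-1/2$&$1$&$2$ &$(\nu,e)_L$\\
$(2,2)$&$(1,1,0\,|\,0,0\,|-1,-1)$ &$\bar 3$&$1$&$+1/3$&$1$&$3$ &$\overline{d_R}$\\
\hline
$(3,2)$&$(1,1,1\,|-1,0\,|-1,-1)$  &$1$     &$1$&$0$   &$2$&$2$ &$\nu_R$\\
\hline
$(3,3)$&$(1,1,1\,|\,0,0\,|-2,-1)$ &$1$     &$2$&$+1/2$&$1$&$2$ &Higgs\\
\hline
\end{tabular}
\end{center}
\end{table}

Note that each of $(u,d)_L$, $u_R$, $d_R$, $(\nu,e)_L$ and $e_R$ occurs once
as a family doublet and once as a family singlet, and hence exactly three
times. The two coefficients in $Y$ are fixed by the first two rows of the
table. There is no freedom left in the other ten. Note also that
(\ref{window}) needs only a mass ratio above $5/2$. In the $SU(5)$ model the
masses listed in \cite{hltv} make the winding four monopole stable only if the
octet is over ten times heavier than the singlet.

\section{The Potential}

We first check that the vacuum and the masses (\ref{window}) can be realized.
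Put $\Psi=\Phi/v+\frac17{\bf 1}$, so that $\Tr\Psi=1$. Define the invariants
$x,y$ and the matrix $P$ by
\[
\Tr\Psi^2=5+2(x+y),\qquad \Tr\Psi^3=1+3(x-y),\qquad
P=\Big[\Psi^3-\tfrac14(\Tr\Psi^2-1)\Psi\Big]_{\rm traceless}.
\]
Consider the sixth order polynomial
\begin{equation}
V=v^2\Big[m^2\,\Tr P^2+\mu_0^2\,q_0(x,y)-\tfrac4{21}m^2x^2\Big],\qquad
q_0(x,y)=\tfrac56x^2-xy+y^2 .
\label{pot}
\end{equation}
Since $q_0=\frac7{12}x^2+(y-\frac12x)^2$, the last two terms form a positive
definite function of $x,y$ when $\mu_0>4m/7$. Then $V\ge0$, with equality only
if $x=y=0$ and $P=0$. These conditions say that $\Psi^3=\Psi$ and
$\Tr\Psi^2=5$. Together with $\Tr\Psi=1$ they give a unique vacuum up to gauge
transformations,
\[
\Psi_0=\diag(1,1,1\,|\,0,0\,|-1,-1).
\]

For a block diagonal fluctuation $\delta\Psi$ with traceless blocks we have,
to first order, $x=y=0$ and $P=(3\Psi_0^2-1)\delta\Psi$. Hence
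\[
\mu_c=\mu_w=2m,\qquad \mu_f=m .
\]
A singlet fluctuation takes the values $\xi/3$, $(\zeta-\xi)/2$ and $-\zeta/2$
on the three blocks, so that $\Tr\,\delta\Psi^2=q_0(\xi,\zeta)$. To first
order it gives $x=\xi$, $y=\zeta$ and
\[
P=\frac{\xi}{21}\,\diag(-4,-4,-4\,|\,3,3\,|\,3,3),\qquad
\Tr P^2=\frac{4}{21}\xi^2 .
\]
The $m^2$ terms in (\ref{pot}) cancel, and both singlets have mass $\mu_0$.
So (\ref{window}) holds whenever
\[
\tfrac47\,m<\mu_0<\tfrac45\,m .
\]

A quartic potential in $\Phi$ alone would not do. The three eigenvalues would
be the roots of a cubic, and $\mu_c^2,\mu_f^2,\mu_w^2$ would be proportional
to its slopes at those roots, which alternate in sign. I therefore regard
(\ref{pot}) as an effective potential. Below we only use its vacuum, its
masses and the fact that $V\ge0$.

\section{Interactions}

We work near the Bogomolnyi-Prasad-Sommerfield (BPS) limit \cite{bps}, taking
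the scalar masses to be small compared with $gv$ at fixed ratios. There are two
massive fundamental monopoles \cite{ew}, given in the first two rows of
Table~I. Each is an embedded $SU(2)$ monopole, and their BPS masses are
\[
M_1=\frac{4\pi}{g}(\lambda_c-\lambda_f),\qquad
M_2=\frac{4\pi}{g}(\lambda_f-\lambda_w).
\]

Bogomolnyi's argument fixes the constituents in every sector, even when $n$ and
$k$ have opposite signs. Let $h$ be a smooth real function with $|h'|\le1$. In
an eigenbasis of $\Phi$, the entries of ${\bf D}h(\Phi)$ are those of
${\bf D}\Phi$ times difference quotients of $h$. Therefore
\[
E\ge\int\Tr\big[{\bf B}^2+({\bf D}h(\Phi))^2\big]
\ge2\int\Tr\,{\bf B}\cdot{\bf D}h(\Phi)
=\frac{4\pi}{g}\Big[n\big(h(\lambda_c)-h(\lambda_f)\big)
+k\big(h(\lambda_f)-h(\lambda_w)\big)\Big].
\]
Letting the slope of $h$ on the two intervals approach the signs of $n$ and $k$
gives $E\ge|n|M_1+|k|M_2$. This is the leading order energy of $|n|+|k|$
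separated fundamental monopoles or antimonopoles. An additional
monopole-antimonopole pair costs $2M_1$ or $2M_2$, far more than the binding
energies of order $\mu/\alpha$ found below.

Write a charge matrix as $Q=\sum_sQ^{(s)}$, with $s=0,c,f,w$. Here $Q^{(c)}$,
$Q^{(f)}$ and $Q^{(w)}$ are the traceless parts of the blocks and $Q^{(0)}$ is
the remainder. The BPS core fixes the scalar field outside a fundamental
monopole to be
\[
\Phi=\Phi_0-\frac1{2gr}\sum_sS^{(s)}e^{-\mu_sr},
\]
where $S=Q$ for a monopole and $S=-Q$ for an antimonopole. Gauge and scalar
exchange then give the pair energy
\begin{equation}
U(r)=\frac1{2\alpha r}\sum_s\Big[\Tr\big(Q^{(s)}Q'^{(s)}\big)
-\Tr\big(S^{(s)}S'^{(s)}\big)e^{-\mu_sr}\Big].
\label{pair}
\end{equation}
For two monopoles this is the potential of \cite{gh,hltv}. It is finite at
$r=0$ and nearly constant across a core, where the BPS forces cancel.

By the {\it point-monopole approximation} I mean that the constituents have
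diagonal charge matrices, oriented freely within the blocks, and interact
through (\ref{pair}) at all separations. This is the approximation in which the
$SU(5)$ spectrum was obtained. It omits higher orders in $\mu/gv$ and
non-commuting long range fields, such as the clouds of \cite{ew}. No further
approximation is made below.

\section{Stability}

Charge conjugation reverses both windings, so we need only treat $n>0>k$ and
$n,k\ge0$.

First suppose $n>0>k$. Take one $(1,0)$ monopole and one $(0,-1)$ antimonopole.
The singlet trace $\Tr(S^{(0)}S'^{(0)})$ is $-1/2$, the family trace is
$\pm1/2$ according to the orientation, and the color and weak traces vanish.
Thus (\ref{pair}) gives
\begin{equation}
U(r)\ge\frac{(1+e^{-\mu_0r})-(1+e^{-\mu_fr})}{4\alpha r}>0 ,
\label{mixed}
\end{equation}
because $\mu_f>\mu_0$. Moving all the antimonopoles rigidly to infinity lowers
the energy of any configuration. These sectors contain no stable monopole.

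From now on $n,k\ge0$. The energy is $E=nM_1+kM_2+W/4\alpha$, with
\begin{equation}
W=\sum_s\sum_{i,j}\Tr\big(Q_i^{(s)}Q_j^{(s)}\big)\,
\frac{1-e^{-\mu_sr_{ij}}}{r_{ij}} .
\label{W}
\end{equation}
The fraction equals $\mu_s$ at $r_{ij}=0$. The terms with $i=j$ are
self-energies. They depend only on the type of constituent and cancel in all
comparisons.

For a cluster with winding $p=(n,k)$ and total charge $Q$ we have
\[
\Tr(Q^{(0)})^2=\frac{n^2}3+\frac{(k-n)^2}2+\frac{k^2}2=q_0(p).
\]
A block of integers with a given sum has the smallest traceless part when its
entries differ by at most one. Call $Q$ minimal if all three blocks have this
property. (These are the charges free of the Brandt-Neri-Coleman instability
\cite{bnc}.) Then $\Tr(Q^{(s)})^2\ge q_s(p)$, with equality for all $s$
precisely when $Q$ is minimal, where
\[
q_c=\tfrac23\ \text{ if $3\nmid n$},\qquad
q_f=\tfrac12\ \text{ if $n+k$ is odd},\qquad
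q_w=\tfrac12\ \text{ if $k$ is odd},
\]
and each vanishes otherwise. Every constituent can place its nonzero entries
anywhere within its two blocks, so a minimal total charge can always be
reached. If the constituents also coincide, $W$ equals
\[
\epsilon(p)=\mu_0q_0(p)+\mu_cq_c(p)+\mu_fq_f(p)+\mu_wq_w(p).
\]

\medskip
\noindent{\it Reduction to coincident clusters.}
Comparing values of $\epsilon$ is the test used in \cite{hltv}. By itself it is
not sufficient, since forces of different ranges might bind an extended
molecule. The following inequality excludes this. It uses the representation of
distance by random cuts, which is standard in metric geometry \cite{dl}.
Averaging over partitions of space is also a known tool for Coulomb systems
\cite{gs}.

Let planes $\hat{\bf a}\cdot{\bf x}=b$ appear at random in an auxiliary time
$t$, as a Poisson process with rate $d\Omega_{\hat{\bf a}}\,db/2\pi$. Planes
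separating two points a distance $r$ apart appear at the rate
$\int d\Omega\,r|\cos\theta|/2\pi=r$. The points are therefore still in the
same cell at time $t$ with probability $e^{-tr}$. Since
$(1-e^{-\mu r})/r=\int_0^\mu e^{-tr}dt$, eq.~(\ref{W}) becomes
\begin{equation}
W=\sum_s\int_0^{\mu_s}dt\,\Big\langle\sum_C\Tr\big(Q_C^{(s)}\big)^2\Big\rangle_t
\ \ge\ \sum_s\int_0^{\mu_s}dt\,\Big\langle\sum_Cq_s(p_C)\Big\rangle_t .
\label{cells}
\end{equation}
Here $C$ runs over the occupied cells, $Q_C$ and $p_C$ are the total charge and
winding in $C$, and the brackets average over the planes.

For $s=c,f,w$ we have $q_s(p+p')\le q_s(p)+q_s(p')$. Cells only split as $t$
grows, so these three integrands on the right of (\ref{cells}) are
non-decreasing. Because $\mu_s>\mu_0$, the mean of each over $[0,\mu_s]$ is at
least its mean over $[0,\mu_0]$. Hence
\begin{equation}
W\ \ge\ \frac1{\mu_0}\int_0^{\mu_0}dt\,
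\Big\langle\sum_C\epsilon(p_C)\Big\rangle_t .
\label{key}
\end{equation}

Let $\bar\epsilon(p)$ be the least value of $\sum_i\epsilon(p_i)$ over all
decompositions of $p$ into one or more nonzero windings with non-negative
entries. It is the value of $W$ for a set of infinitely separated coincident
clusters, and (\ref{key}) shows that $W\ge\bar\epsilon(p)$. Two conclusions
follow.

(a) Suppose $\epsilon(p)>\bar\epsilon(p)$. A configuration of finite size
remains in a single cell with positive probability, so (\ref{key}) gives
$W>\bar\epsilon(p)$ strictly. There is no stable monopole of winding $p$.

(b) Suppose every decomposition into two or more parts has
$\sum_i\epsilon(p_i)>\epsilon(p)$. Then $W\ge\epsilon(p)$. Equality requires
that no plane can separate the constituents, and that their total charge is
minimal. Applying (\ref{key}) to each fragment shows that any break-up costs
energy. So there is a stable monopole, and its charge is minimal.

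It remains to decide which case applies to each $p$. Define the binding
\[
\Delta=\epsilon(p')+\epsilon(p'')-\epsilon(p'+p'').
\]
From the definitions,
\begin{equation}
\Delta=-\mu_0\big(\tfrac53n'n''-n'k''-n''k'+2k'k''\big)
+\mu_c\chi_c+\mu_f\chi_f+\mu_w\chi_w .
\label{Delta}
\end{equation}
Here $\chi_w=1$ if $k'$ and $k''$ are both odd, $\chi_f=1$ if $n'+k'$ and
$n''+k''$ are both odd, and they vanish otherwise. For color, $\chi_c=0$ if
$n'$ or $n''$ is divisible by three, and $\chi_c=\frac23n'n''$ if
$n'+n''\le3$.

\medskip
\noindent{\it The windings in Table~I are stable.}
If the total winding has $n\le3$ and $k\le2$, then $\chi_w=k'k''$ and
\[
\Delta=\tfrac13(2\mu_c-5\mu_0)\,n'n''+(\mu_w-2\mu_0)\,k'k''
+\mu_0(n'k''+n''k')+\mu_f\chi_f .
\]
When $k'k''=0$ no term is negative, and the first or the third is positive.
Otherwise $k'=k''=1$. The last two terms then add up to at least $\mu_0$,
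because either $n'+n''\ge1$ or $\chi_f=1$. So $\Delta\ge\mu_w-\mu_0>0$.

The winding $(3,3)$ can be split in two in seven ways, and (\ref{Delta}) gives
\[
\begin{array}{ll@{\qquad\qquad}ll}
(3,2)+(0,1):&\mu_f-\mu_0,&
(2,3)+(1,0):&\frac13(4\mu_c-\mu_0)+\mu_f,\\[3pt]
(3,1)+(0,2):&2\mu_0,&
(2,2)+(1,1):&\frac13(4\mu_c-10\mu_0),\\[3pt]
(3,0)+(0,3):&9\mu_0+\mu_f,&
(2,1)+(1,2):&\frac13(4\mu_c-7\mu_0)+\mu_f,\\[3pt]
&&(2,0)+(1,3):&\frac13(4\mu_c+8\mu_0).
\end{array}
\]
All seven are positive by (\ref{window}).

Now split a winding of Table~I into three or more parts. The two parts with the
smallest $k$ together have $n\le3$ and $k\le2$, so merging them lowers
$\sum_i\epsilon(p_i)$. Repeating this leads to a two-part splitting. Hence (b)
applies to all twelve windings. Their minimal charges are the ones in the table.

\medskip
\noindent{\it All other windings are unstable.}
Every remaining $p$ falls into one of three classes. In each we split off a part
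$p'$ for which $\chi_c=\chi_w=0$.

(i) For $n\ge3$ and $k\ge2$, take $p'=(3,2)$. Then
$\Delta=-\mu_0(3n''+k'')+\mu_f\chi_f$. The remainder is neither $(0,0)$ nor
$(0,1)$, since $p$ is not in the table. So $3n''+k''$ is at least $2$, and at
least $3$ when $\chi_f=1$.

(ii) For $n\ge4$ and $k\le1$, take $p'=(3,0)$. Then
$\Delta=-\mu_0(5n''-3k'')+\mu_f\chi_f$. Here $5n''-3k''$ is at least $2$, and
at least $5$ when $\chi_f=1$.

(iii) For $n\le2$ and $k\ge3$, take $p'=(n,2)$. Then
$\Delta=-\mu_0(4-n)k''+\mu_f\chi_f$. Here $(4-n)k''$ is at least $2$. It is at
least $3$ when $\chi_f=1$, since then $n=1$.

In all three classes
\begin{equation}
\Delta\le\max(-2\mu_0,\ \mu_f-3\mu_0)=-(3\mu_0-\mu_f)<0 .
\label{gap}
\end{equation}
So (a) applies, and the result stated in Sec.~II is established.

\medskip
\noindent{\it Unequal singlet masses.}
The spectrum does not depend on tuning the singlets to be degenerate. Write
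$q_0=\ell^2+\ell'^2$, where $\ell$ and $\ell'$ are linear in $(n,k)$ and
\[
\ell=a(n-\tau k),\qquad a^2=\frac{7}{12-12\tau+10\tau^2},\qquad
0<\tau<\tfrac35 .
\]
Let the singlet that couples to $\ell'$ have mass $\mu_0$, and the one that
couples to $\ell$ have mass $\mu_0+\delta$. I claim that the result is unchanged
for all sufficiently small $\delta>0$. As $\mu_0$, $\delta$ and $\tau$ vary,
this covers an open set of singlet mass matrices. They are realized by adding
$v^2(2\mu_0\delta+\delta^2)\ell(x,y)^2$ to (\ref{pot}).

In this range $\tau a^2<1/2$, so the $nk$ terms of $\ell^2$ and $\ell'^2$ are
both negative. Then (\ref{mixed}) holds with $\mu_0+\delta<\mu_f$ in place of
$\mu_0$, which disposes of windings of opposite sign.

For $n,k\ge0$, a coincident cluster with minimal charge now has
$W=\epsilon_\delta\equiv\epsilon+\delta\ell^2$. On Table~I we have
$\ell^2\le q_0\le15/2$, so the finitely many strict inequalities that give (b)
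persist for small $\delta$. To extend (\ref{key}), choose $t$ uniformly in
$[0,\mu_0]$ and $t'$ uniformly in $[\mu_0,\mu_0+\delta]$, with $\mu_0+\delta$
below $\mu_c$, $\mu_f$ and $\mu_w$. Split the integrals in (\ref{cells}) at
$\mu_0$ and use monotonicity as before. This bounds $W$ below by the average of
$\sum_CX_C$, where a cell of winding $p$ at time $t$, divided into parts $p_i$
by time $t'$, contributes
\[
X=\epsilon(p)+\sum_{s\ne0}(\mu_s-\mu_0)\Big[\sum_iq_s(p_i)-q_s(p)\Big]
+\delta\sum_i\ell(p_i)^2 .
\]

If $p$ is not in the table, use $X\ge\epsilon(p)$. Repeated use of (\ref{gap})
breaks $p$ into $N\ge2$ windings of the table. Their $\epsilon_\delta$ add up to
at most $\epsilon(p)-(N-1)(3\mu_0-\mu_f)+\frac{15}2N\delta$. This is strictly
less than $X$ if $15\delta<3\mu_0-\mu_f$.

If $p$ is in the table, then $X\ge\epsilon_\delta(p)$. To see this, note that a
nonzero square bracket is at least $2/3$, which outweighs $\delta\ell(p)^2$ for
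small $\delta$. If all the brackets vanish, at most one part carries each of the
three non-abelian charges. One part then holds all of $n$, and a nontrivial
division can only be $(n,0)+(0,k)$ or $(3,1)+(0,2)$. In both,
$\ell(p_1)\ell(p_2)<0$, so that $\sum_i\ell(p_i)^2>\ell(p)^2$.

Thus (a) and (b) hold with $\epsilon_\delta$ in place of $\epsilon$, for the
same windings as before. The conditions on $\delta$ do not depend on the
winding, and the claim follows.

\section{Families}

The number three can be traced to a simple pattern. The color and weak entries
of $Q$ form five slots. In the first eleven rows of Table~I each slot is either
empty or singly occupied, and every nonempty pattern occurs. With $j=n+k$ slots
occupied, the standard model charges are those of the antisymmetric tensor of
rank $j$ of $SU(5)$:
\[
5,\quad 10,\quad \overline{10},\quad \bar5,\quad 1
\qquad\text{for}\quad j=1,\dots,5 .
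\]
It is well known that the even ranks make up one family and the odd ranks its
conjugate \cite{wz}. The new ingredient is that each constituent also carries a
family doublet charge, and the family force pairs these off. Even ranks are
therefore family singlets and odd ranks are family doublets, which gives $1+2$
families once antimonopoles are included. The singlet family lacks a
right-handed neutrino because rank zero is the vacuum.

A $2+1$ pattern is often postulated in flavor physics \cite{bdh}, and three
families can also be found in the group theory of $E_7$ \cite{e7}. Here the
pattern is selected by stability. The counting is special to a family block of
size two. With a block of size $N_f\ge3$, the same eleven windings would give
$N_f+1$ quark doublets but $N_f(N_f+1)/2$ lepton doublets, so the families would
be incomplete.

The $(3,3)$ monopole has the standard model charges of a Higgs doublet, which
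are also those of an antilepton doublet. Its windings support the first reading.
It is a sum of two other entries of the table in exactly four ways,
\[
(3,3)=(1,1)+(2,2)=(3,1)+(0,2)=(2,1)+(1,2)=(0,1)+(3,2).
\]
These have the quantum numbers of the down quark, charged lepton, up quark and
neutrino Yukawa couplings respectively. The first two involve the singlet family
and the last two the doublet. Other Yukawa couplings would require the family
symmetry to be broken.

\section{Fermions}

The monopoles found above are classical solitons of a bosonic theory. The
``spin from isospin'' mechanism \cite{spin} applies to them just as it does to
the $SU(5)$ monopoles \cite{tvspin}. Add a scalar in the fundamental of
$\tSU(7)$, and assume that one quantum of its $a$th component binds to the
monopole. The angular momentum in the fields has magnitude $|Q_{aa}|/2$. Every
charge matrix in Table~I has an entry $\pm1$, so a single quantum suffices to
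give spin $1/2$ in every case.

This does not show that the spin $1/2$ states are the lightest ones for the
quarks and leptons while the Higgs remains a boson. Nor does it show that they
can all be rotated into purely electric states. The corresponding questions for
$SU(5)$ were studied in \cite{vs}, and I have not settled them here.

\section{Conclusions}

Let me separate what has been obtained from what is still missing.

\smallskip

Obtained, in the point-monopole approximation:

$\bullet$ A simple gauge group with one adjoint scalar and an explicit potential
has stable monopoles in one to one correspondence with all three families, two
right-handed neutrinos and one Higgs doublet.

$\bullet$ The spectrum holds on an open set of scalar masses and needs no large
hierarchy among them.

$\bullet$ The inequality (\ref{key}) controls every arrangement of any number of
constituents. Together with (\ref{mixed}), it rules out further stable states,
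including extended molecules.

\smallskip

Still missing:

$\circ$ The spectrum has not been derived from the full nonlinear field
equations, nor followed to strong coupling.

$\circ$ The family $SU(2)$ and the second $U(1)$ have to be broken in the
electric description. This is a problem of the same kind as electroweak breaking
in \cite{talk}.

$\circ$ Spin and chirality remain unexplained. There may be a clue in the first
eleven rows of Table~I, where even $n+k$ always matches a left-handed state and
odd $n+k$ a right-handed one.

\smallskip

If the correspondence survives in the quantum theory, it suggests the following:

$\Diamond$ There is no fourth family, and there are just two right-handed
neutrinos.

$\Diamond$ Two of the families are related by a gauge symmetry, while the third
has a different internal structure.

$\Diamond$ The Higgs doublet is built from the same constituents as the quarks
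and leptons.

\end{document}
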